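\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\rr}{\operatorname{r}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}

\numberwithin{equation}{section}

\begin{document}

\title[Zigzag walks in alternating sign matrices]{Zigzag walks in alternating sign matrices and the number of rows of descending plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of rows of a descending plane partition (DPP) has the same distribution as the number of $1$-columns in the left half of an alternating sign triangle (AST). We find a statistic on alternating sign matrices (ASMs) with this distribution. In the square ice configuration of an ASM, start a walk at the left end of each row and follow the arrows, choosing alternately the right and the left one. The statistic counts the walks that leave through the top. The equidistribution holds jointly with the column of the $1$ in the top row, which refines Fischer's theorem on ASTs, and for DPPs also jointly with the column of the $1$ in the bottom row. The proof turns square ice into a loop model with loop weight $-1$ on the dual grid, where the statistic becomes a link pattern. We also show that the statistic is asymptotically normal with variance $\frac{3}{2\pi^2}\log n$.
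\end{abstract}

\maketitle

\section{Introduction}

An \emph{alternating sign matrix} (ASM) of order $n$ is an $n\times n$ matrix over $\{0,1,-1\}$ such that the non-zero entries of every row and every column form a sequence $1,-1,1,\ldots,-1,1$. An \emph{alternating sign triangle} (AST) of order $n$ consists of $n$ centred rows of lengths $2n-1,2n-3,\ldots,1$ that satisfy this row condition. In each of its columns, read downwards, the non-zero entries alternate and begin with $1$, and there may be none. A \emph{descending plane partition} (DPP) of order $n$ is a shifted array of parts from $\{1,\ldots,n\}$, possibly empty, with weakly decreasing rows and strictly decreasing columns. The first part of each row must exceed the length of that row and must not exceed the length of the row above. Each of the three families has
$$
\prod_{i=0}^{n-1}\frac{(3i+1)!}{(n+i)!}
$$
elements \cite{And,Zei,Kup,ABF}. In order to understand this coincidence, one looks for statistics that have the same distribution on different families.

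A column of an AST $T$ with sum $1$ is a \emph{$1$-column}. It is an \emph{$11$-column} or a \emph{$10$-column} according to whether its last entry is $1$ or $0$. We set
\begin{align*}
\rr(T)&=\#\text{ of $1$-columns in the left half},\\
\rho(T)&=1+\#\text{ of $11$-columns in the left half}\\
&\qquad+\#\text{ of $10$-columns in the right half},
\end{align*}
where the central column belongs to neither half. Fischer \cite{F1} proved Behrend's conjecture that $\rho$ is distributed like the column of the $1$ in the top row of an ASM. She then showed \cite{F2} that $\rr(T)$ is distributed like the number $\rr(D)$ of rows of a DPP $D$.

On the side of ASMs, this last statistic has been missing. Four statistics on ASMs have been matched with statistics on DPPs: the number of inversions, the number of $-1$'s, and the positions of the $1$'s in the top and bottom rows \cite{MRR,BDZ1,BDZ2}. There are $n+3$ matching statistics on decorated versions of the two families \cite{FSA}, and the zero boundaries of ASMs and ASTs are compared in \cite{Zero}. The number of rows is not among any of these. Behrend, Di Francesco and Zinn-Justin list it among the features of DPPs without a known counterpart for ASMs \cite[Section~4.3]{BDZ1}, and to our knowledge the bijective constructions in \cite{FK} and in the preprint \cite{Sch} do not describe it in terms of the matrix. Next we define such a counterpart.

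Recall the \emph{square ice configuration} of an ASM $A=(a_{i,j})$. It is an orientation of the $n\times n$ grid together with $n$ external edges on each side. A horizontal edge points east if the entries to its left in its row add up to $0$, and west otherwise. A vertical edge points north if the entries above it in its column add up to $0$, and south otherwise. Every vertex has two outgoing arrows. The external edges point inwards on the left and right, and outwards at the top and bottom.

Suppose we arrive at a vertex along an arrow. Turning counterclockwise around the vertex from this arrow, we call the first outgoing arrow the \emph{right option} and the second the \emph{left option}. One of them may lead straight ahead. The \emph{zigzag walk} $Z_i$ enters the grid at the left end of row $i$ and takes the right option, the left option, the right option, and so on. We will see that it always leaves the grid. We define
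$$
\sigma(A)=\#\text{ of $i\in\{1,\ldots,n\}$ such that $Z_i$ leaves through the top}.
$$
For instance, the steps of the four walks in the following matrix are given next to it, and so $\sigma=2$.
$$
\begin{pmatrix}0&1&0&0\\1&-1&0&1\\0&0&1&0\\0&1&0&0\end{pmatrix}
\qquad\qquad
\begin{array}{ll}Z_1:&\mathrm{EN}\\Z_2:&\mathrm{SEENENN}\\Z_3:&\mathrm{SES}\\Z_4:&\mathrm{S}\end{array}
$$
For $n=3$, the identity matrix has $\sigma=0$, its mirror image has $\sigma=2$, and the five other ASMs have $\sigma=1$. Correspondingly, the DPPs of order $3$ are
$$
\emptyset,\quad 2,\quad 3,\quad 3\;1,\quad 3\;2,\quad 3\;3,\quad \begin{matrix}3&3\\&2\end{matrix}\,.
$$
Our main result is the following.

\begin{theo}\label{main}
Let $n\ge1$, $0\le r\le n-1$ and $1\le k\le n$. The following three sets have the same cardinality.
\begin{enumerate}
\item The ASMs $A$ of order $n$ with $\sigma(A)=r$ and $a_{1,k}=1$.
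\item The ASTs $T$ of order $n$ with $\rr(T)=r$ and $\rho(T)=k$.
\item The DPPs of order $n$ with $r$ rows and $k-1$ parts equal to $n$.
\end{enumerate}
\end{theo}

Summing over $r$ gives back \cite[Theorem~1]{F1}. For DPPs we can add a third statistic. As in \cite{BDZ2}, let $\rho_1(A)$ be the number of $0$'s to the left of the $1$ in the top row of $A$, and let $\rho_2(A)$ be the number of $0$'s to the right of the $1$ in the bottom row. For a DPP $D$ of order $n$, let $\rho_1(D)$ be the number of parts equal to $n$, and let $\rho_2(D)$ be the number of parts equal to $n-1$ plus the number of rows of length $n-1$. We write $[y^j]$ for the coefficient of $y^j$.

\begin{theo}\label{triple}
Let $n\ge2$. With sums over all ASMs and all DPPs of order $n$, we have
\begin{align}
\sum_A R^{\sigma(A)}s^{\rho_1(A)}t^{\rho_2(A)}
&=\det_{0\le i,j\le n-2}\left(\delta_{i,j}+R\,[y^j]\frac{(s+y-sy)(t+y-ty)}{(1-sy)(1-ty)(1-y)^{i+1}}\right)\label{det}\\
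&=\sum_D R^{\rr(D)}s^{\rho_1(D)}t^{\rho_2(D)}.\label{dpp}
\end{align}
In particular,
\begin{equation}\label{andrews}
\sum_A R^{\sigma(A)}=\det_{0\le i,j\le n-2}\left(\delta_{i,j}+R\binom{i+j+2}{j}\right).
\end{equation}
\end{theo}

For $R=1$, the right-hand side of \eqref{andrews} is the determinant with which Andrews counted DPPs \cite{And}. Thus its expansion into principal minors, grouped by size, reflects a decomposition of the set of ASMs. The determinant has a product formula whenever $R^6=1$ \cite{CEKZ}.

Paths that turn alternately left and right are the branches of the two trees in a \emph{separating decomposition} of a planar quadrangulation \cite{FFNO}. For square ice, the curve running between these trees is the Peano curve of Kenyon, Miller, Sheffield and Wilson \cite{KMSW}, who predicted that it converges to $\mathrm{SLE}_{12}$. In this language, \eqref{andrews} is an exact law for the way in which such branches connect the sides of the square. Its asymptotic behaviour is as follows.

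\begin{theo}\label{clt}
Let $\sigma_n$ be the value of $\sigma$ on a uniformly random ASM of order $n$. Then $\sigma_n$ is distributed as a sum of $n-1$ independent Bernoulli variables. It has mean $(n-1)/2$ and variance $\left(\frac{3}{2\pi^2}+o(1)\right)\log n$, and it is asymptotically normal.
\end{theo}

The constant agrees with the asymptotics that Mitra and Nienhuis \cite{MN} conjectured for the analogous determinant with entries $\binom{i+j}{j}$.

Our proof of Theorem~\ref{triple} starts from the deletion--contraction recursion for bipolar orientations \cite{FOR}; see also \cite{KW} for the relation between Tutte activities and $\mathrm{SLE}_{12}$. In Section~\ref{prelim} we give a form of this recursion that keeps track of zigzag walks. In Section~\ref{appl} we use it to express the number of ASMs with $\sigma=r$ as the coefficient of a single link pattern in a loop model with loop weight $-1$. Unlike the classical loop expansion of the six-vertex model \cite{BKW}, this model lives on the dual grid, and no complex phases appear. We compute the coefficient in Section~\ref{detsec} and compare with DPPs and ASTs in Section~\ref{compare}. Theorem~\ref{clt} is proved in Section~\ref{cltsec}.

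\section{Preliminaries: oriented diagrams and their smoothings}\label{prelim}

We fix a rectangle with finitely many \emph{marked points} on its boundary, and finitely many further boundary points called \emph{entrances} and \emph{exits}. A \emph{diagram} $\D$ is a finite system of curves in the rectangle with the following properties: the endpoints are the marked points, all intersections are transversal double points (\emph{crossings}), and the union of the curves and the boundary is connected. The crossings cut the curves into \emph{arcs}. The arcs cut the rectangle into \emph{regions}, which are discs. We fix one of the two colourings of the regions in which every arc separates a black region from a white one. A diagram without crossings is a \emph{link pattern}.

An \emph{orientation} of $\D$ is a choice of an arrow \emph{across} each arc such that every region has exactly two outgoing arrows. Here each exit counts as an outgoing arrow of its region. Given an orientation, we start a \emph{walk} at each entrance. The walker follows the boundary of the current region, counterclockwise in a black region and clockwise in a white region, and crosses the first outgoing arrow that it meets. It stops when it uses an exit. Hence every arc is always travelled in the same direction, with black on the left, and the walker ends the arc on the side to which its arrow points.

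A crossing can be \emph{smoothed} in two ways. One merges the two black corners at the crossing and the other merges the two white corners. Smoothing all crossings produces a link pattern and some closed curves. For a link pattern $\pi$, we put
$$
\langle\D\rangle_\pi=\sum(-1)^{\#\text{ of closed curves}},
$$
where the sum is over all complete smoothings of $\D$ that produce $\pi$. We call a region a \emph{source} at a crossing if both arcs that form its corner there carry arrows pointing out of it.

\begin{lem}\label{smooth}
Let $c$ be a crossing of a diagram $\D$.
\begin{enumerate}
\item Suppose the four regions at $c$ are distinct. Then the two smoothings $\D',\D''$ of $c$ are diagrams. There is a bijection from the orientations of $\D$ to the disjoint union of the orientations of $\D'$ and $\D''$ that preserves the exit (if any) of each walk. If there is a source at $c$, the bijection merges it with the opposite region.
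\item Otherwise $\D$ has no orientation, and $\langle\D\rangle_\pi=0$ for all $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Denote the regions at $c$ by $v_1,v_2,v_3,v_4$ in counterclockwise order, with $v_1,v_3$ black, and the arcs between them by $e_{12},e_{23},e_{34},e_{41}$.

(1) The four arcs are distinct. Merging two distinct discs gives a disc, so $\D'$ and $\D''$ are diagrams. Consider an orientation of $\D$. All sources at $c$ have the same colour, because adjacent regions cannot both be sources. If there is no source, the four arrows form a directed cycle around $c$. We merge the black regions if there is a black source or a counterclockwise cycle, and the white regions if there is a white source or a clockwise cycle. A reflection combined with an exchange of colours preserves the rule for the walks and interchanges these two cases. So it suffices to treat the first case. Let $\D'$ be the smoothing that merges $v_1$ and $v_3$.

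In $\D'$, the arcs $e_{12},e_{23}$ become a single arc. We let it point out of $v_2$ if and only if one of $e_{12},e_{23}$ does. The arcs $e_{34},e_{41}$ and the region $v_4$ are treated in the same way, and all other arrows are kept. Since $v_2$ and $v_4$ are not sources, they still have two outgoing arrows each. The total number of arrows has dropped by two, so the merged region has two outgoing arrows as well.

To invert this map, let $d_m$ be the number of arrows at $c$ that point out of $v_m$. The orientation of $\D'$ determines $d_2,d_4\in\{0,1\}$. It also determines $d_1$ and $d_3$, because $2-d_m$ is the number of the other outgoing arrows of $v_m$. For any orientation of $\D'$, the numbers so defined lie in $\{0,1,2\}$ and add up to $4$. Up to exchanging $d_1$ with $d_3$ and $d_2$ with $d_4$, the possible vectors $(d_1,d_2,d_3,d_4)$ are
$$
(2,0,2,0),\quad(2,1,1,0),\quad(2,1,0,1),\quad(1,1,1,1).
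$$
Each of the first three belongs to exactly one choice of the four arrows, and this choice has a black source. The last belongs to the two directed cycles, of which only the counterclockwise one is sent to $\D'$. Thus the map is a bijection.

A walker approaches $c$ along $e_{12}$ or $e_{34}$, and by symmetry we may assume it is $e_{12}$. Suppose first that the arrow on $e_{12}$ points into $v_2$. Then the walker continues along $e_{23}$. The merged arc carries the arrow of $e_{23}$, so the walker reaches the far end of $e_{23}$ on the same side in $\D$ and in $\D'$.

Now suppose that the arrow points from $v_2$ into $v_1$, so that the walker continues along $e_{41}$ in $\D$. As $v_2$ is not a source, we have $v_3\to v_2$. If we had $v_4\to v_3$, then $v_1\to v_4$ would follow since $v_4$ is not a source, and the cycle would be clockwise. Hence $v_3\to v_4$, and both outgoing arrows of $v_3$ are at $c$. In $\D'$, the walker ends the arc $e_{12}e_{23}$ inside the merged region. It then runs around the rest of the boundary of $v_3$ without meeting an outgoing arrow, and it arrives at the arc $e_{34}e_{41}$. This arc carries the arrow of $e_{41}$. So the walker reaches the far end of $e_{41}$ on the same side in both diagrams. Away from $c$ the two walks obey the same rules, and (1) follows.

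(2) Two opposite corners at $c$ belong to the same region, so there is a simple closed curve $\gamma$ in the interior of the rectangle that meets $\D$ only in $c$. Suppose it encloses $m$ further crossings. Then it encloses $2m+1$ arcs, and by Euler's formula these bound $m+1$ regions. These regions have no exits and need $2m+2$ outgoing arrows, which is impossible.

If we smooth all crossings except $c$, the two ends at $c$ that lie inside $\gamma$ become joined. The two smoothings of $c$ then give the same link pattern, and their numbers of closed curves differ by $1$. So the terms of $\langle\D\rangle_\pi$ cancel in pairs.
\end{proof}

\begin{theo}\label{reduction}
Let $\D$ be a diagram. There is a map from the orientations of $\D$ to the orientations of link patterns that preserves the exit of each walk, and under which each orientation of a link pattern $\pi$ has exactly $\langle\D\rangle_\pi$ preimages.
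\end{theo}

\begin{proof}
We use induction on the number of crossings. If there is none, we take the identity map. Otherwise we choose a crossing and apply Lemma~\ref{smooth}. In case (1) we have $\langle\D\rangle_\pi=\langle\D'\rangle_\pi+\langle\D''\rangle_\pi$, and we compose the bijection with the maps for $\D'$ and $\D''$. In case (2) the empty map has the required properties.
\end{proof}

\section{Application of Theorem~\ref{reduction} to ASMs}\label{appl}

Let $n\ge2$ and $N=n-1$. Let $\G$ be the diagram that consists of $N+2$ horizontal and $N$ vertical lines. Its regions form an array, and we denote them by $(i,j)$ with $0\le i\le n+1$ and $1\le j\le n$, indexed as in a matrix. For $1\le i\le n$, we place an entrance on the left side of $(i,1)$. We place one exit on the top side of each region $(0,j)$ and a second one on the top side of $(0,n)$. Exits on the bottom sides of the regions $(n+1,j)$ are placed in the same way.

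The regions of row $0$ need $2n$ outgoing arrows. They have $n+1$ exits, and there are $n-1$ arcs between them. Hence all arrows between rows $0$ and $1$ point north, and the arrows within row $0$ are forced to point east. The situation in row $n+1$ is analogous. Therefore the orientations of $\G$ are precisely the square ice configurations of ASMs of order $n$, with the regions in rows $1,\ldots,n$ as vertices.

Let $Z_i'$ be defined like $Z_i$, but starting with the left option. A walker takes the right option in a black region and the left option in a white region. So the walk from the $i$-th entrance is $Z_i$ if $(i,1)$ is black and $Z_i'$ if it is white. Once it reaches row $0$ or row $n+1$, it stays in that row until it uses an exit.

For $0\le r\le N$, let $\pi_r$ be the link pattern with $r$ nested arcs around each of the NW and SE corners of the rectangle, $N-r$ nested arcs around each of the NE and SW corners, and two arcs from the left side to the right side. These are precisely the link patterns in which no arc has both ends on the same side. Indeed, in such a pattern the $2N+4$ points on the left and right cannot all be joined to the $2N$ other points. So there is an arc from left to right and none from top to bottom, and counting the points on each side gives some $\pi_r$.

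\begin{lem}\label{patterns}
Each of $\pi_0,\ldots,\pi_N$ has exactly one orientation, and no other link pattern has any. In $\pi_r$, the walk from the $i$-th entrance leaves through the top if $i\le r$, or if $i=r+1$ and $(i,1)$ is white. Otherwise it leaves through the bottom.
\end{lem}

\begin{proof}
The marked points cut the boundary of the rectangle into intervals. To an interval with $x$ exits we assign the value $2x-1$. Thus the $2n$ intervals on the left and right, not counting the corners, have value $-1$. The two intervals at the right corners have value $3$, and the other $2n-2$ intervals have value $1$. The total is $4$.

Consider one side of an arc in an oriented link pattern. If it contains $m$ regions, then it contains $m-1$ arcs and $2m-1$ intervals. So it has $m+1$ exits if the arrow on the arc points into this side, and $m$ exits otherwise. Equivalently, the values on this side add up to $3$ or to $1$, respectively. Conversely, suppose that every arc of a link pattern splits the total into $3$ and $1$, and direct each arrow towards the side with sum $3$. For a region with $d$ arcs, $o$ of them outgoing, and $x$ exits, we get $4=(2x-d)+3o+(d-o)$, that is, $x+o=2$. So this is an orientation, and it is the only one.

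In an oriented link pattern, no arc has both ends on the left or both ends on the right, since it would cut off a negative sum. Hence at least two arcs go from left to right. The sums above different arcs of this kind are different, so there are exactly two. All points on the top and bottom are then joined to the left or right side, and the pattern is some $\pi_r$. Conversely, in $\pi_r$ the arcs around the left corners cut off the sum $1$, and those around the right corners cut off the sum $3$. The sums above the two remaining arcs are $3$ and $1$.

Both arcs from left to right point out of the region between them, and this region contains entrance $r+1$. A walk that starts above this region or below it cannot reach it, and it ends at an exit since a link pattern has no directed cycle. The walk from entrance $r+1$ meets the lower arc first if it moves counterclockwise, and the upper arc first otherwise.
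\end{proof}

We also need to compare $Z_i$ with $Z_i'$. These two walks belong to different colourings, so we argue directly in the square ice configuration.

\begin{lem}\label{noncross}
The walks $Z_i$ and $Z_i'$ visit no vertex twice. If $Z_i$ leaves through the top, then so does $Z_i'$.
\end{lem}

\begin{proof}
A simple cycle of length $2m$ in the grid that encloses $k$ vertices encloses $2k+m-2$ edges, by Euler's formula. The enclosed vertices are the tails of $2k$ of them. Therefore
\begin{equation}\label{euler}
\text{exactly $m-2$ arrows point from the cycle into its interior.}
\end{equation}
When a walk takes the right option, the unused outgoing arrow lies on its left, and vice versa. If a walk closed a simple cycle of length $2m$, then at least $m-1$ of the $2m-1$ vertices that it passes on the way would have their unused arrow in the interior. This contradicts \eqref{euler} and proves the first assertion.

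Write $Z=Z_i$ and $Z'=Z_i'$. As the grid is bipartite, they take opposite options at every common vertex. Call a common vertex $u$ \emph{good} if $Z$ takes the right option at $u$ and $Z'$ leaves $u$ by the other outgoing arrow, which lies on the left of $Z$. The first vertex is good. Suppose that $u$ is good and that $v$ is the next vertex of $Z'$ on $Z$. We claim that $v$ is good.

The parts of $Z$ and $Z'$ between $u$ and $v$, of lengths $l$ and $l'$, form a simple cycle of length $2m=l+l'$ whose interior lies on the left of $Z$. We count the unused arrows in the interior that start at vertices other than $u$ and $v$. If $Z$ visits $v$ before $u$, the interior also lies on the left of $Z'$. We then find $\lfloor (l-1)/2\rfloor+\lfloor l'/2\rfloor=m-1$ such arrows, which contradicts \eqref{euler}. So $Z$ visits $v$ after $u$, and the interior lies on the right of $Z'$. Now we find $\lfloor (l-1)/2\rfloor+\lfloor (l'-1)/2\rfloor$ such arrows. By \eqref{euler}, both $l$ and $l'$ are even, and no outgoing arrow of $v$ lies in the interior. Hence the two walks have the same right option and the same left option at $v$, and $Z$ takes the right one. This proves the claim.

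It follows that $Z'$ ends on the left of $Z$. If $Z$ leaves through the top, no part of the bottom side lies on its left.
\end{proof}

A smoothing of a crossing of $\G$ is of \emph{type $\alpha$} if it joins the north end to the west end and the south end to the east end. Otherwise it is of \emph{type $\beta$}. We define
$$
L_r(s,t)=\sum(-1)^{\#\text{ of closed curves}}\,s^{\#\text{ of $\alpha$'s on the top line}}\,t^{\#\text{ of $\alpha$'s on the bottom line}},
$$
where the sum is over all complete smoothings of $\G$ with link pattern $\pi_r$.

\begin{theo}\label{loops}
For $n\ge2$ and $0\le r\le n-1$, we have
$$
\sum_{A:\ \sigma(A)=r}s^{\rho_1(A)}t^{\rho_2(A)}=L_r(s,t).
$$
Moreover, $Z_i$ leaves through the top if and only if $i\le\sigma(A)$.
\end{theo}

\begin{proof}
Fix a colouring. We first smooth the crossings on the top line from left to right, and then those on the bottom line from left to right. At each step, the two regions to the right of the current crossing have not yet been merged with any other region. So Lemma~\ref{smooth}~(1) applies, whichever smoothings were chosen before.

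Suppose $a_{1,k}=1$, and consider the $j$-th crossing on the top line. If $j\ge k$, then its SE region $(1,j+1)$ has arrows to the west and to the north that are untouched by the earlier steps. It is a source, so the smoothing is of type $\beta$. If $j<k$, then the SW region $(1,j)$ has an arrow to the east. Its arrow to the north has survived the previous step, which was of type $\alpha$ by induction and did not merge $(1,j)$. So $(1,j)$ is a source and the smoothing is of type $\alpha$. The top line therefore receives $k-1=\rho_1(A)$ smoothings of type $\alpha$. A reflection in a horizontal axis exchanges the two types and shows that the bottom line receives $\rho_2(A)$ of them.

Now we apply Theorem~\ref{reduction} to each of the $4^N$ resulting diagrams. By Lemma~\ref{patterns}, this assigns to every ASM $A$ a number $r(A)\in\{0,\ldots,N\}$, and
\begin{equation}\label{assign}
\sum_{A:\ r(A)=r}s^{\rho_1(A)}t^{\rho_2(A)}=L_r(s,t).
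\end{equation}
The number $r(A)$ may depend on the colouring and on the choices made, but \eqref{assign} does not.

Fix $i$ and take the colouring in which $(i,1)$ is black. By Lemma~\ref{patterns}, $Z_i$ leaves through the top if and only if $i\le r(A)$. For $i<n$, the same condition decides whether $Z_{i+1}'$ leaves through the top. Together with Lemma~\ref{noncross}, this shows that $Z_i$ leaves through the top whenever $Z_{i+1}$ does. The second assertion follows.

Consequently, for this colouring, $\sigma(A)\ge i$ is equivalent to $r(A)\ge i$. So the generating function of ASMs with $\sigma(A)\ge i$ is $\sum_{r\ge i}L_r(s,t)$. This holds for all $i\in\{1,\ldots,n\}$, and by \eqref{assign} also for $i=0$. Taking differences completes the proof.
\end{proof}

\section{A determinant for the loop model}\label{detsec}

We attach parameters $x_1,\ldots,x_{N+2}$ to the horizontal lines of $\G$, from top to bottom, and $y_1,\ldots,y_N$ to the vertical lines, from left to right. At the crossing of the $i$-th horizontal and the $j$-th vertical line, we give the two smoothings the weights
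$$
\alpha_{i,j}=1-x_iy_j\qquad\text{and}\qquad\beta_{i,j}=1-x_i-y_j.
$$
Closed curves have weight $-1$, and the link pattern $\pi_r$ has weight $R^r$. Let $L_N(\mathbf{x};\mathbf{y})$ be the total weight of all complete smoothings with one of the patterns $\pi_r$, where $L_0(\mathbf{x};\mathbf{y})=1$. The next lemma is proved by the method of Korepin and Izergin \cite{Kor,Ize}. Determinants of this form with a free parameter $R$ occur in the work of Warnaar \cite{War}.

\begin{lem}\label{izergin}
The polynomial $L_N(\mathbf{x};\mathbf{y})$ is symmetric in $\mathbf{x}$ and symmetric in $\mathbf{y}$, and it equals
\begin{equation}\label{IK}
\frac{\prod\limits_{i,j=1}^N\alpha_{i,j}\beta_{i,j}}{\prod\limits_{1\le i<j\le N}(x_j-x_i)(y_j-y_i)}\,
\det_{1\le i,j\le N}\left(\frac{\beta_{N+1,j}\beta_{N+2,j}}{\alpha_{i,j}}+R\,\frac{\alpha_{N+1,j}\alpha_{N+2,j}}{\beta_{i,j}}\right).
\end{equation}
\end{lem}

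\begin{proof}
Reading the grid from SW to NE, we regard type $\alpha$ as the identity and type $\beta$ as a generator $e$ of the Temperley--Lieb algebra. On three strands the relations are $e_k^2=-e_k$, $e_1e_2e_1=e_1$ and $e_2e_1e_2=e_2$. They imply
\begin{equation}\label{ybe}
(1+ae_1)(1+be_2)(1+ce_1)=(1+ce_2)(1+be_1)(1+ae_2)
\end{equation}
whenever $b(1-ac)=a+c-ac$. Put $f(u,v)=(u-v)/(1-v+uv)$. The condition holds for $a=f(u,v)$, $b=f(u,w)$ and $c=f(v,w)$. Indeed, after multiplication by $(1-v+uv)(1-w+vw)$, the expressions $1-ac$ and $a+c-ac$ become $(1-v+v^2)(1-w+uw)$ and $(1-v+v^2)(u-w)$.

A crossing of $\G$ has weight $\alpha_{i,j}\,(1+f(1-x_i,y_j)e)$. Insert an additional crossing $1+f(y_j,y_{j+1})e$ between the vertical lines $j$ and $j+1$ above the grid. This does not change $L_N$, because the term with $e$ joins two points of the top side. By \eqref{ybe}, we can move this crossing down through all horizontal lines, which exchanges $y_j$ and $y_{j+1}$. At the bottom we can remove it for the same reason. This proves the symmetry in $\mathbf{y}$. A reflection in a diagonal preserves both types of smoothing, and the weights are symmetric in $x_i$ and $y_j$. So the same argument gives the symmetry in $\mathbf{x}$.

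Suppose $\alpha_{1,1}=0$, so that the NW crossing is of type $\beta$. Since no arc may have both ends on the top or both ends on the left, all crossings on the first horizontal line and on the first vertical line are of type $\beta$. These crossings create an arc around the NE corner and an arc around the SW corner, and they lead all other boundary points to the same sides of the remaining grid. Similarly, if $\beta_{1,N}=0$, then the first horizontal line and the last vertical line are entirely of type $\alpha$. They create an arc around the NW corner and an arc around the SE corner. By the symmetry in $\mathbf{y}$, we obtain for every $j$ that
\begin{equation}\label{rec}
L_N(\mathbf{x};\mathbf{y})=L_{N-1}(\widehat{\mathbf{x}};\widehat{\mathbf{y}})\cdot
\begin{cases}
\prod_{k=1}^N\beta_{1,k}\prod_{i=2}^{N+2}\beta_{i,j}&\text{if }x_1=1/y_j,\\[1mm]
R\prod_{k=1}^N\alpha_{1,k}\prod_{i=2}^{N+2}\alpha_{i,j}&\text{if }x_1=1-y_j,
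\end{cases}
\end{equation}
where the hats indicate that $x_1$ and $y_j$ are omitted.

The expression \eqref{IK} is a polynomial that is symmetric in $\mathbf{y}$. It also satisfies \eqref{rec}. To see this, we may take $j=1$. Then only the pole of the $(1,1)$-entry contributes, and
$$
(x_k-x_1)(y_k-y_1)=\begin{cases}\alpha_{1,k}\alpha_{k,1}&\text{if }x_1=1/y_1,\\ \beta_{1,k}\beta_{k,1}&\text{if }x_1=1-y_1.\end{cases}
$$
Both $L_N$ and \eqref{IK} have degree at most $N$ in $x_1$. By induction on $N$, they agree at $2N\ge N+1$ values of $x_1$, and so they are equal.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{triple}}\label{compare}

We put $\xi=1-1/s$ and $\eta=1-1/t$. If $y_j=0$, then a horizontal line with parameter $0$ has weights $(\alpha,\beta)=(1,1)$, and one with parameter $\xi$ has weights $(1,1/s)$. Hence Theorem~\ref{loops} and the symmetry in $\mathbf{x}$ give
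\begin{equation}\label{spec}
\sum_A R^{\sigma(A)}s^{\rho_1(A)}t^{\rho_2(A)}=(st)^N L_N(\mathbf{x};\mathbf{0}),
\end{equation}
where \emph{any} two of the $x_i$ are $\xi$ and $\eta$, and the others are $0$.

To evaluate \eqref{IK} in this limit, recall that $\det K(x_i,y_j)/\prod_{i<j}(x_j-x_i)(y_j-y_i)$ is the determinant of the divided differences of $K$. When all variables tend to $0$, these become the Taylor coefficients of $K$. The determinant of the coefficients is unchanged if we divide $K$ by a power series in $y$ with constant term $1$, as this is a unitriangular column operation.

We also recall the standard encoding of DPPs by lattice paths with east and south steps. A row with first part $i+2$, where $0\le i\le N-1$, has at most $i$ further parts. We pad them with zeros to obtain exactly $i$ numbers, and use these as the heights of the east steps of a path from $(0,i+2)$ to $(i,0)$. The conditions on a DPP say precisely that these paths do not intersect. Give weights to the steps and to the starting points, and let $H_{i,j}$ be the total weight of the paths from $(0,i+2)$ to $(j,0)$. By the Lindstr\"om--Gessel--Viennot theorem \cite{Lin,GV} and the expansion into principal minors, the non-intersecting families have the generating function
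\begin{equation}\label{lgv}
\det_{0\le i,j\le N-1}(\delta_{i,j}+R\,H_{i,j}),
\end{equation}
where $R$ marks the number of paths.

\begin{proof}[Proof of Theorem~\ref{triple}]
First take $x_{N+1}=\xi$ and $x_{N+2}=\eta$ in \eqref{spec}. By Lemma~\ref{izergin}, we obtain
$$
\det_{0\le i,j\le N-1}\,[x^iy^j]\left(\frac{(1-sy)(1-ty)}{1-xy}+R\,\frac{(s+y-sy)(t+y-ty)}{1-x-y}\right).
$$
Dividing by $(1-sy)(1-ty)$ gives \eqref{det}, and $s=t=1$ gives \eqref{andrews}.

For $N=1$, both sides of \eqref{dpp} are $1+Rst$. For $N\ge2$, we take $x_{N-1}=\eta$ and $x_N=\xi$ instead. The factor $(st)^N$ now cancels the product in the numerator of \eqref{IK}. After division by $(1-y)^2$, the function in the determinant is
$$
K(x,y)=\sum_{i\ge0}x^iK_i(y),\qquad K_i(y)=y^i+R\,(1-y)^{-i-3}.
$$
Its divided differences in $x$ at $0,\ldots,0,\eta,\xi$ are $K_0,\ldots,K_{N-3}$, followed by
\begin{align*}
\sum_{a\ge0}\eta^aK_{N-2+a}&\equiv y^{N-2}+\eta y^{N-1}+\frac{R\,t}{(1-ty)(1-y)^N},\\
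\sum_{a,b\ge0}\eta^a\xi^bK_{N-1+a+b}&\equiv y^{N-1}+\frac{R\,st}{(1-sy)(1-ty)(1-y)^N}
\end{align*}
modulo $y^N$. Here we expand at $s=t=1$ and use $\sum_a\eta^a(1-y)^{-a}=t(1-y)/(1-ty)$.

Let $H$ be the path matrix in which starting points and east steps have weight $s$ at height $n$, weight $t$ at height $n-1$, and weight $1$ elsewhere. Let $E$ be the matrix whose only non-zero entry is a $1$ in position $(N-2,N-1)$, and let $\Theta=\operatorname{diag}(1,\ldots,1,t)$. We have shown that \eqref{spec} equals
$$
\det(I+\eta E+R\,\Theta H)=\det\big(I+R\,\Theta H(I-\eta E)\big)=\det\big(I+R\,H(I-\eta E)\Theta\big).
$$
The matrix $H(I-\eta E)\Theta$ differs from $H$ only in its last column, whose entries are
$$
t\,(H_{i,N-1}-H_{i,N-2})+H_{i,N-2}.
$$
So it is the path matrix in which the south step into $(N-1,0)$ has the additional weight $t$. A family uses this step if and only if the DPP has a row of length $n-1$. Now \eqref{dpp} follows from \eqref{lgv}.
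\end{proof}

For ASTs we use the case $l=3$, $d=1$ of \cite[Theorem~1.1]{F2}, which reads as follows. Give an AST $T$ of order $n$ the weight $P^pQ^qR^{\rr(T)}$, where $p$ and $q$ are its numbers of $10$-columns in the left and the right half. Consider the shifted arrays of positive integers with weakly decreasing rows and strictly decreasing columns in which the first part of each row is its length plus $2$, and the first row has length at most $n-1$. Give such an array a factor $R$ for each row, a factor $Q$ for each part $1$, and a factor $P$ for each part $m$ that is the $m$-th part of its row. Then the two generating functions are equal.

\begin{proof}[Proof of Theorem~\ref{main}]
The case $n=1$ is trivial. For $n\ge2$, the sets (1) and (3) have the same cardinality by Theorem~\ref{triple} with $t=1$.

Subtracting $1$ from all parts of the arrays just described gives the same families of paths as above. The east steps at height $0$ now have weight $Q$, and the east steps that end at a point $(m,m)$ have weight $P$. Every path meets the diagonal in exactly one point $(m,m)$. Splitting it there, we get
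$$
\sum_{j\ge0}H_{i,j}\,y^j=\sum_{m\ge0}\left(\binom{i+1}{m}+P\binom{i+1}{m-1}\right)\frac{y^m}{(1-y)^m(1-Qy)}=\frac{1-y+Py}{(1-Qy)(1-y)^{i+2}}.
$$
Since $\rho(T)-1=\rr(T)-p+q$, we obtain $\sum_TR^{\rr(T)}s^{\rho(T)-1}$ from \eqref{lgv} by substituting $(1/s,s,Rs)$ for $(P,Q,R)$. The result is \eqref{det} with $t=1$.
\end{proof}

\section{Proof of Theorem~\ref{clt}}\label{cltsec}

In this section $i$ is the imaginary unit. We rewrite \eqref{andrews} in terms of orthogonal polynomials, in the spirit of \cite{CP,Ros}. The facts on Meixner--Pollaczek and continuous Hahn polynomials that we use are in \cite[Sections~9.4 and 9.7]{KLS}.

For $0<\theta<\pi$, the weight $w_\theta(x)=e^{(2\theta-\pi)x}|\Gamma(\frac32+ix)|^2$ has total mass proportional to $\sin^{-3}\theta$. With $\zeta=e^{i\pi/3}$, define polynomials $P_j$ of degree $j$ by
$$
\sum_{j\ge0}P_j(x)u^j=(1-u\zeta)^{-3/2+ix}(1-u\bar\zeta)^{-3/2-ix}.
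$$
For small real $u,v$, put $z=(1-u\bar\zeta)(1-v\bar\zeta)$. The product of the generating functions at $u$ and $v$ is $|z|^{-3}e^{2x\arg z}$. So its integral against $w_\theta$ is proportional to $(\operatorname{Im}e^{i\theta}z)^{-3}$. Up to a common factor, this is $(1-uv)^{-3}$ for $\theta=\pi/3$ and $(1-u-v)^{-3}$ for $\theta=2\pi/3$. Hence the Gram matrix of $P_0,\ldots,P_{N-1}$ for the weight $w_{\pi/3}+R\,w_{2\pi/3}$ is proportional to the matrix with entries
$$
\binom{j+2}{2}\left(\delta_{j,k}+R\binom{j+k+2}{k}\right).
$$

Now put $x=3y$. By the triplication formula for $\Gamma$, the weight for $R=1$ is proportional to
$$
w(y)=\left|\Gamma(\tfrac56+iy)\,\Gamma(\tfrac76+iy)\right|^2.
$$
Let $\mu$ be the corresponding probability measure and $p_j$ its orthonormal polynomials, with positive leading coefficients. Set
$$
c_{j,k}=\int\tanh(\pi y)\,p_jp_k\,d\mu,\qquad C=(c_{j,k})_{0\le j,k\le N-1}.
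$$
Then \eqref{andrews} becomes
$$
\mathbb{E}\,R^{\sigma_n}=\det\left(\frac{I-C}{2}+R\,\frac{I+C}{2}\right).
$$
The matrix $C$ is symmetric with eigenvalues in $(-1,1)$. So $\sigma_n$ is distributed as a sum of $N$ independent Bernoulli variables. Since $\mu$ is even, $c_{j,k}=0$ for even $j-k$, and the mean is $N/2$. By Parseval's identity,
\begin{equation}\label{var}
4\Var\sigma_n=N-\tr C^2=\sum_{j<N}\int\frac{p_j^2\,d\mu}{\cosh^2\pi y}+\sum_{j<N\le k}c_{j,k}^2.
\end{equation}
We will show that the two sums are asymptotic to $\frac{4}{\pi^2}\log N$ and $\frac{2}{\pi^2}\log N$. The asymptotic normality then follows from Lindeberg's theorem.

The $p_j$ are continuous Hahn polynomials. They satisfy $yp_j=b_{j+1}p_{j+1}+b_jp_{j-1}$ with
$$
b_j^2=\frac{j(j+2)(j+\frac23)(j+\frac43)}{4(2j+1)(2j+3)},\qquad\text{so that}\quad b_j=\frac{j+1}{4}+O(j^{-1}).
$$
For $\lambda>0$, the numbers $u_j=i^{-j}p_j(i\lambda)$ are positive and solve
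\begin{equation}\label{urec}
b_{j+1}u_{j+1}=\lambda u_j+b_ju_{j-1}.
\end{equation}
We use the Birkhoff--Adams theorem \cite{WL}: a second order recurrence whose coefficients have asymptotic expansions in $1/j$, and whose characteristic roots $\varrho$ are distinct and non-zero, has a basis of solutions asymptotic to $\varrho^jj^\gamma$, with $\gamma$ determined by formal substitution. For \eqref{urec}, these solutions are asymptotic to $j^{2\lambda-1/2}$ and $(-1)^jj^{-2\lambda-1/2}$. As $u_j>0$, it follows that $u_j$ is asymptotic to a positive multiple of $j^{2\lambda-1/2}$.

\medskip
\emph{The first sum.} Put $q_j=\int p_j(y)(y-i\lambda)^{-1}d\mu$. The sequence $i^{-j}q_j$ is square summable and solves \eqref{urec} for $j\ge1$, so it is a multiple of the alternating solution. The Wronskian is
$$
b_{j+1}\big(p_j(i\lambda)\,q_{j+1}-p_{j+1}(i\lambda)\,q_j\big)=1.
$$
Since $q_{j+1}/q_j\to-i$ and $p_{j+1}(i\lambda)/p_j(i\lambda)\to i$, we get
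$$
b_j\int\frac{p_j^2\,d\mu}{y-i\lambda}=b_j\,p_j(i\lambda)\,q_j\longrightarrow\frac i2\qquad\text{for all }\lambda>0.
$$
By the continuity theorem for Stieltjes transforms, the even measures $b_jp_j^2\,d\mu$ converge vaguely to $dy/(2\pi)$. Their integrals of $(1+y^2)^{-1}$ are bounded, so we may integrate $\cosh^{-2}\pi y$ against them. This gives
\begin{equation}\label{diag}
\int\frac{p_j^2\,d\mu}{\cosh^2\pi y}\sim\frac{4}{j}\cdot\frac{1}{2\pi}\cdot\frac2\pi=\frac{4}{\pi^2j},
\end{equation}
as required.

\medskip
\emph{The second sum.} With $B(y)=(\frac56-iy)(\frac76-iy)$, the difference equation of the $p_j$ is
$$
j(j+3)\,p_j(y)=B(y)\big(p_j(y+i)-p_j(y)\big)+B(-y)\big(p_j(y-i)-p_j(y)\big).
$$
The function $\widetilde w(z)=\Gamma(\frac43+iz)\Gamma(\frac43-iz)\Gamma(\frac53+iz)\Gamma(\frac53-iz)$ satisfies $\widetilde w(y\pm\frac i2)=w(y)B(\pm y)$. Therefore
$$
(j-k)(j+k+3)\,w(y)\,p_j(y)\,p_k(y)=W(y+\tfrac i2)-W(y-\tfrac i2),
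$$
where
$$
W(z)=\widetilde w(z)\left(p_j(z+\tfrac i2)\,p_k(z-\tfrac i2)-p_j(z-\tfrac i2)\,p_k(z+\tfrac i2)\right).
$$
We multiply by $\tanh\pi y=\coth\pi(y\pm\frac i2)$ and integrate. The only pole of $W(z)\coth\pi z$ in the strip $|\operatorname{Im}z|\le\frac12$ is at $0$, so the integral of the right-hand side is $-2iW(0)$. Thus, for odd $j-k$,
$$
|c_{j,k}|=\frac{\kappa\,u_ju_k}{|k-j|\,(j+k+3)},
$$
where $\kappa>0$ is a constant and $u_j$ is taken at $\lambda=\frac12$.

As $u_j^2/j$ has a positive limit, we have $c_{j,j+d}^2=O(d^{-2})$ uniformly. Moreover, there is a constant $\kappa'$ such that $c_{j,j+d}^2\sim\kappa'/d^2$ for odd $d$, as $j\to\infty$ and $d/j\to0$. By \eqref{diag} and Parseval's identity, $\sum_kc_{j,k}^2\to1$. The sum of $d^{-2}$ over all odd integers is $\pi^2/4$, so $\kappa'=4/\pi^2$.

There are $\min(d,N)$ pairs $j<N\le k$ with $k-j=d$. Those with $d>N/\log N$ contribute $O(\log\log N)$ to the second sum in \eqref{var}. The others contribute
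$$
(1+o(1))\,\frac{4}{\pi^2}\sum_{\substack{d\le N/\log N\\ d\text{ odd}}}\frac1d\sim\frac{2}{\pi^2}\log N.
$$
This completes the proof. \qed

\section{Future work}

Theorem~\ref{main} is not proved by a bijection. The smoothing in Lemma~\ref{smooth} is bijective, but Lemma~\ref{izergin} relies on interpolation. It would be interesting to read off the $\sigma(A)$ rows of a DPP, or the positions of the $1$-columns of an AST, from the zigzag walks of $A$. We have also not treated the sum of the parts of a DPP, and our results say nothing about the joint distribution of $\sigma$ with the number of inversions or the number of $-1$'s. Finally, we ask whether $\sigma$ can be combined with the sizes $T_L$ and $T_R$ of the zero boundaries considered in \cite{F1,Zero}.

\end{document}
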